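\documentclass[a4paper,12pt]{article}
\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}

\newcommand{\IP}{\mathbf I_{\mathcal P}}
\newcommand{\ee}{\mathrm e}

\title{\bf The exact maximum number of induced cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\IP(n,C_k)$ be the largest number of induced $k$-cycles in a planar graph on $n$ vertices. For every $k\geq6$ and all sufficiently large $n$, we determine $\IP(n,C_k)$ exactly and describe all extremal graphs. For $m\geq3$, the values are
\begin{align*}
\IP(n,C_{2m})&=\max\{n_1\cdots n_m:\ n_1+\dots+n_m=n-m\},\\
\IP(n,C_{2m+1})&=\max\{(n_1n_m-8)\,n_2\cdots n_{m-1}:\ n_1+\dots+n_m=n-m+1\}.
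\end{align*}
This proves a conjecture of Savery for every even length and disproves it for every odd length. The odd case was also conjectured by Wang, Gy\H{o}ri, and He. Our main tool is a sharp inequality for weighted paths whose ends are joined in a second, unweighted graph.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. Write $P_k$ and $C_k$ for the path and the cycle with $k$ vertices, and $\mathbf I(G,H)$ for the number of induced copies of $H$ in $G$. Put
\[\IP(n,H):=\max\{\mathbf I(G,H):G\text{ is planar and has $n$ vertices}\}.\]

Hakimi and Schmeichel \cite{HS} asked how many $k$-cycles, induced or not, an $n$-vertex planar graph can contain. The leading term is now known for every $k$. Let $m\geq3$. Using a reduction of Cox and Martin \cite{CM}, Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu \cite{Lv} showed that it is $(n/m)^m$ for $k=2m$. Using a reduction of Heath, Martin, and Wells \cite{HMW}, Liu and Wu \cite{LW} showed that it is $2m(n/m)^m$ for $k=2m+1$.

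For induced cycles, exact answers were known only up to length six. The case $k=5$ was solved by Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia, and Zamora \cite{Gh} and by Savery \cite{S45}, who also solved the cases $k=4$ and $k=6$ \cite{S45,S6}. For longer even cycles, the leading term follows from \cite{Lv}. For odd $k\geq7$, to our knowledge, even the leading term was open.

There is a natural construction. Take vertices $v_0,\dots,v_m$ and disjoint independent sets $S_1,\dots,S_m$ of sizes $s_1,\dots,s_m$, called \emph{classes}, and join every vertex of $S_i$ to $v_{i-1}$ and $v_i$. Identifying $v_0$ with $v_m$ gives a planar graph $E(s_1,\dots,s_m)$ with $s_1\cdots s_m$ induced $2m$-cycles. Adding the edge $v_0v_m$ instead gives a planar graph $O^-(s_1,\dots,s_m)$ with $s_1\cdots s_m$ induced $(2m+1)$-cycles. Define
\[h_m(N):=\max\, n_1\cdots n_m,\qquad h_m^*(N):=\max\,(n_1n_m-8)\,n_2\cdots n_{m-1},\]
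where both maxima are over positive integers with sum $N$. Savery conjectured that these constructions are optimal.

\begin{conj}[Savery \cite{S6}]\label{conj}
For every $m\geq3$ and all sufficiently large $n$,
\[\IP(n,C_{2m})=h_m(n-m)\qquad\text{and}\qquad\IP(n,C_{2m+1})=h_m(n-m-1).\]
\end{conj}

Wang, Gy\H{o}ri, and He \cite{WGH} also conjectured the odd case, and they proved it for planar graphs without shorter odd cycles.

The odd construction can be improved. Obtain $O(s_1,\dots,s_m)$ from $O^-(s_1,\dots,s_m)$ by placing a new vertex in each of its two faces of length $2m+1$, and joining it to $v_0$, $v_m$, and the vertices of $S_1$ and $S_m$ on that face. A new vertex can replace either $v_0$ or $v_m$ in a cycle. Hence this graph has at least
\begin{equation}\label{eq:lower}
\bigl(s_1s_m+2(s_1-1)+2(s_m-1)\bigr)s_2\cdots s_{m-1}=\bigl((s_1+2)(s_m+2)-8\bigr)s_2\cdots s_{m-1}
\end{equation}
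induced $(2m+1)$-cycles. Our main result is that no further improvement is possible.

\begin{thm}\label{thm:main}
For every $m\geq3$ and all sufficiently large $n$,
\[\IP(n,C_{2m})=h_m(n-m)\qquad\text{and}\qquad\IP(n,C_{2m+1})=h_m^*(n-m+1).\]
The extremal graphs are precisely the planar graphs obtained by adding a possibly empty set of edges inside the classes of
\[E(n_1,\dots,n_m)\qquad\text{and}\qquad O(n_1-2,n_2,\dots,n_{m-1},n_m-2),\]
respectively, where $(n_1,\dots,n_m)$ attains the corresponding maximum.
\end{thm}

Since $h_m^*(N)=h_m(N)-O_m(N^{m-2})$, this settles Conjecture~\ref{conj}.

\begin{cor}
For every $m\geq3$, Conjecture~\ref{conj} is true for $C_{2m}$ and false for $C_{2m+1}$. More precisely,
\[\IP(n,C_{2m+1})=h_m(n-m-1)+2\left(\frac nm\right)^{m-1}+O_m(n^{m-2})=\left(\frac nm\right)^m+O_m(n^{m-1}).\]
\end{cor}

The leading term comes from a weighted inequality. Let $\mu$ assign nonnegative weights to the edges of a complete graph $K$, and let $F$ be any graph on $V(K)$. We call the edges of $F$ \emph{links}. A \emph{ring} is a path $v_0v_1\cdots v_m$ in $K$ such that $v_0v_m$ is a link and no other link joins two vertices of the path. Let $\mu(C)$ be the product of the weights of the $m$ edges of a ring $C$, and let $Z(\mu,F)$ be the sum of $\mu(C)$ over all unlabeled rings.

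\begin{thm}\label{thm:weighted}
If $m\geq3$ and $\mu$ has total weight $1$, then $Z(\mu,F)\leq m^{-m}$ for every graph $F$.
\end{thm}

A single ring with equal weights attains this bound. The cycle--path inequality of Liu and Wu \cite{LW} bounds the weight of all copies of $P_{m+1}$ by $m^{1-m}$, so Theorem~\ref{thm:weighted} gains a factor of $m$ for rings.

As in \cite{Lv,LW}, we reveal paths one edge at a time. Averaging over the possible first steps is an idea of Kr\'al', Norin, and Volec \cite{KNV}, and our weight shifting follows Motzkin and Straus \cite{MS}. The passage from planar graphs to weights is modeled on \cite{CM,HMW}.

\section{Preliminaries}

Throughout, $m\geq3$ is fixed, $k\in\{2m,2m+1\}$, and implicit constants may depend on $m$. An \emph{$\ell$-path} has $\ell$ edges. Statements containing $o(1)$ concern sequences, and we pass to subsequences when needed. Put
\[f(s):=s\,\ee^{1-s}\qquad(s\geq0).\]
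This function is log-concave, increases on $[0,1]$, decreases on $[1,\infty)$, and has $f(1)=1$.

In the weighted setting, an \emph{edge} is a pair of positive weight, and $\|A\|$ is the total weight of a set $A$ of edges.

\begin{lem}\label{lem:seq}
Consider a family of sequences $(g_1,\dots,g_r)$ of edges with $g_i\in A_i$, where the set $A_i$ depends only on $g_1,\dots,g_{i-1}$. Then the sum of $\prod_i\mu(g_i)/\|A_i\|$ over the family is at most $1$.
\end{lem}

\begin{proof}
The product is the probability of obtaining the sequence when each $g_i$ is drawn from $A_i$ in proportion to its weight.
\end{proof}

For a set $R$ of vertices of a graph, let $\sigma(R)$ be the sum of their degrees. Order the vertices of a planar graph so that each has at most five later neighbors. A \emph{piece} is an edge, or a $2$-path whose middle vertex precedes both ends.

\begin{lem}\label{lem:pieces}
Let $G$ be an $n$-vertex planar graph and let $R,X\subseteq V(G)$. Then $O(\sigma(R)n^{m-1})$ induced $k$-cycles meet $R$. Of these, $O(\sigma(R)|X|n^{m-2})$ have at most $m-2$ vertices outside $X$.
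\end{lem}

\begin{proof}
The vertex set of a $k$-cycle splits into $m$ pieces; for odd $k$, use the $2$-path centered at its first vertex. Each edge lies in at most five pieces. So there are $O(n)$ pieces, of which $O(\sigma(R))$ meet $R$ and $O(|X|)$ lie inside $X$. A cycle with at most $m-2$ vertices outside $X$ has two pieces inside $X$. Both bounds follow.
\end{proof}

A version of the next observation appears in \cite{WGH}.

\begin{lem}\label{lem:forest}
Consider a family of induced paths $uabv$ with fixed ends $u,v$ in a planar graph. If some $u$--$v$ path avoids all their inner vertices, then the edges $ab$ form a forest.
\end{lem}

\begin{proof}
A cycle $a_1b_1a_2b_2\cdots$ would give a subdivision of $K_{3,3}$ with parts $\{a_1,a_2,v\}$ and $\{b_1,b_2,u\}$.
\end{proof}

We next define \emph{skeletons} in a plane graph $G$. Let $x_1,\dots,x_m$ be pairwise nonadjacent vertices, called \emph{hubs}, and put $x_{m+1}=x_1$. For $i<m$, and also for $i=m$ if $k$ is even, take a \emph{class} $S_i$ of at least three vertices whose neighbors among the hubs are exactly $x_i,x_{i+1}$. The paths $x_isx_{i+1}$ with $s\in S_i$ form a \emph{bundle}. If $k$ is odd, let $T$ be the graph formed by all edges $ab$ such that the only hub adjacent to $a$ is $x_1$ and the only hub adjacent to $b$ is $x_m$. We require $T$ to have an edge, and the paths $x_1abx_m$ form the last bundle. By Lemma~\ref{lem:forest}, $T$ is a forest. Its parts are $A\subseteq N(x_1)$ and $B\subseteq N(x_m)$. The skeleton is the union of the $m$ bundles.

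The part of the skeleton outside any one bundle is connected, so it lies in one face of that bundle. Thus the embedding orders the paths of each bundle linearly, and with them each of the sets $S_i,A,B$. No two edges of $T$ cross with respect to these orders. Consecutive paths of a bundle enclose an \emph{inner face} of length $4$ or $6$. There are two further faces, the \emph{outer faces}, each bounded by a $k$-cycle made of one path from every bundle.

A vertex of $S_i$ other than the first and the last is \emph{thin}, with \emph{poles} $x_i,x_{i+1}$. For $a\in A$, a neighbor of $a$ in $T$ other than the first and the last is also thin, with poles $a,x_m$. Symmetrically, $A$ may contain thin vertices with poles $b,x_1$, where $b\in B$. Both faces at a thin vertex are quadrilaterals containing its two poles. The description of the faces gives the following facts.

\begin{itemize}
\item[(S1)] A vertex outside the skeleton has at most $k$ neighbors in it. An edge inside $S_i$, $A$, or $B$ joins consecutive vertices. An edge between non-hub vertices of different bundles lies in an outer face.
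\item[(S2)] Let $s$ be thin. An induced $k$-cycle that enters $s$ from one pole continues to the other pole or to a vertex outside the skeleton.
\item[(S3)] The subgraph of $G$ induced by the non-hub vertices of the skeleton has bounded maximum degree once the edges from thin vertices to their poles are deleted.
\end{itemize}

An induced $k$-cycle \emph{traverses} a class if it contains a path of the corresponding bundle. It then has exactly one vertex in that class.

\section{Proof of Theorem~\ref{thm:weighted}}

In this section the total weight is at most $m$, and we write $Z=Z(\mu,F)$. By homogeneity, we must show that $Z\leq1$. For $m\geq4$, set
\[(\kappa,\lambda,\nu):=\begin{cases}(1/2,\,1,\,1)&\text{if }m=4,\\(5/8,\,3/2,\,0)&\text{if }m\geq5.\end{cases}\]

\begin{lem}\label{lem:numeric}
Let $j,s\in[0,1]$, $0\leq d\leq y\leq1$, and $p=\ee^{-s/2}$. Then
\[f(j)f(s)\ee^{-\lambda y-\nu d}+\ee^{-\kappa j}\bigl(pf(y)+(1-p)f(d)\bigr)\leq1.\]
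\end{lem}

\begin{proof}
First let $m\geq5$, and put $z=j+y-1$. The left side is at most $\ee^{-z}(j\ee^{-y/2}+y\ee^{3j/8})$. Since $\ee^{-y/2}\leq1-y/2+y^2/8$ and $\ee^{3j/8}\leq1+3j/8+j^2/12$,
\[j\ee^{-y/2}+y\ee^{3j/8}\leq1+z+jy\Bigl(\frac z8-\frac j{24}\Bigr)\leq1+z+\frac3{32}\max\{z,0\}^2\leq\ee^z.\]

Now let $m=4$. The left side equals $(\alpha+\beta d)\ee^{-d}+p\ee^{-j/2}f(y)$, where $\alpha=f(j)f(s)\ee^{-y}$ and $\beta=(1-p)\ee^{1-j/2}$. If $\alpha\geq\beta$, then $(\alpha+\beta d)\ee^{-d}\leq\alpha$. With $z=(j+s)/2$ we have $f(j)f(s)\leq f(z)^2\leq f(z)$, so the left side is at most $(z+y)\ee^{1-z-y}\leq1$.

Suppose that $\alpha<\beta$. Then $s>0$ and
\[\xi:=j\ee^{-y-j/2}<\xi_0:=(1-p)/f(s).\]
Put $\eta=f(s)^2/(4p(1-p))$. The arithmetic--geometric mean inequality gives $f(s)\ee^{-y-d}\leq p\eta\ee^{-2y}+(1-p)\ee^{-2d}$. So it suffices to prove that
\[f(j)\ee^{-2d}+\ee^{-j/2}f(d)\leq1\qquad\text{and}\qquad\eta f(j)\ee^{-2y}+\ee^{-j/2}f(y)\leq1.\]
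With $z=d+j/2$, the first expression is $j\ee^{1-2z}+d\ee^{1-z}$, which is a convex combination of $f(2z)$ and $f(z)$. With $r=\ee^{-y-j/2}$, the second is
\[\ee r(\eta\xi-\log r)-\ee\xi/2\leq\ee^{\eta\xi}-\ee\xi/2.\]
The right side is convex in $\xi$ and equals $1$ at $0$, so we need only check it at $\xi_0$. The number $a:=\eta\xi_0=s\ee^{1-s/2}/4$ is at most $\sqrt{\ee}/4$, and in this range $\ee^a-1\leq5a/4$. Therefore
\[\ee^a-1\leq\frac{f(5s/4)\,\ee^{3s/4}}4\leq\frac{\ee^{3s/4}}4\leq\frac{\ee^s-\ee^{s/2}}{2s}=\frac{\ee\xi_0}2.\qedhere\]
\end{proof}

An edge $g$ \emph{touches} a vertex $v$ if $v\in g$ or $v$ is linked to an end of $g$. Two edges are \emph{apart} if they are disjoint and no link joins them. We write the edges of a ring as $e_i=v_{i-1}v_i$ for $1\leq i\leq m$ and order them cyclically. Two of them are apart exactly when they are not consecutive. We call $e_2,\dots,e_{m-1}$ the \emph{middle edges}. A middle edge is determined by the other $m-1$ edges of the ring.

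Call $\mu$ \emph{tidy} if no edge is a link, two edges with a common vertex span no link, and two disjoint edges span at most one link. For $m=3$ we require that two disjoint edges span exactly one link.

Let $\mu$ be tidy, let $m\geq4$, and fix an edge $e=xz$. Every other edge touches at most one end of $e$. Let $I_z$ be the set of other edges that contain $z$, and let $J_z$ be the set of edges that touch $z$ without containing it. Define $I_x,J_x$ likewise, and put $J=J_x\cup J_z$. For $g\in I_z\cup J_z$, let $d(g)$ be the weight of the edges of $I_x$ that are apart from $g$. For a pair $g,h$ of edges that are apart, define
\[\Lambda_e(g,h):=\begin{cases}
\kappa\|J\|+\frac12\bigl(\|I_x\|+\|I_z\|+d(g)+d(h)\bigr)&\text{if }g\in I_z,\ h\in I_x,\\[2pt]
\|J\|+\lambda\|I_z\|+d(g)+\nu\,d(h)&\text{if }g\in J_z,\ h\in I_x.
\end{cases}\]
The definitions of $d$ and $\Lambda_e$ also apply with $x$ and $z$ interchanged. The two neighbors of $e$ in any ring form one of these pairs.

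\begin{lem}\label{lem:first}
The sum of $\mu(g)\mu(h)\ee^{2-\Lambda_e(g,h)}$ over all these unordered pairs is at most $1$.
\end{lem}

\begin{proof}
Put $j=\|J\|$. The pairs in $I_z\times I_x$ contribute $\ee^{-\kappa j}\beta$, where, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\beta^2\leq\Bigl(\ee^{1-\|I_z\|}\sum_{g\in I_z}\mu(g)f(d(g))\Bigr)\Bigl(\ee^{1-\|I_x\|}\sum_{h\in I_x}\mu(h)f(d(h))\Bigr).
\end{equation}
In particular $\beta\leq1$, so we may assume that there are other pairs.

Write the contribution of the pairs containing $g\in J$ as $\mu(g)\ee^{1-j}\alpha(g)$. Choose $g$ with $\alpha(g)$ largest, say $g\in J_z$. Then the whole sum is at most $f(j)\alpha(g)+\ee^{-\kappa j}\beta$. Put $s=d(g)>0$ and $y=\|I_z\|$. Let $\mathbb E$ denote the $\mu$-weighted average over the edges $h\in I_x$ apart from $g$. Then
\[\alpha(g)=f(s)\,\mathbb E\,\ee^{-\lambda y-\nu d(h)}.\]
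If $y=0$, then $\beta=0$ and we are done. Otherwise, let $\phi(u)=f(\min\{u,1\})$ and $\vartheta=\mathbb E\,\phi(d(h))/\phi(y)$. Since $d(h)\leq y$ for all $h\in I_x$, we have $\vartheta\leq1$. The first factor in \eqref{eq:CS} is at most $\phi(y)$, and the second is at most
\[\phi(y)\,\ee^{1-\|I_x\|}\bigl(\|I_x\|-s(1-\vartheta)\bigr)\leq\phi(y)\,\ee^{-s(1-\vartheta)}.\]
With $p=\ee^{-s/2}$, convexity gives $\beta\leq\phi(y)p^{1-\vartheta}\leq p\phi(y)+(1-p)\mathbb E\,\phi(d(h))$. Hence, for some $d\in[0,y]$, the whole sum is at most
\[f(j)f(s)\ee^{-\lambda y-\nu d}+\ee^{-\kappa j}\bigl(p\phi(y)+(1-p)\phi(d)\bigr).\]
This does not decrease when each of $j,s,y,d$ is replaced by its minimum with $1$. Now apply Lemma~\ref{lem:numeric}.
\end{proof}

\begin{lem}\label{lem:tidy}
If $\mu$ is tidy, then $Z\leq1$. If also $Z\geq1-o(1)$, then some edge has weight $1+o(1)$.
\end{lem}

\begin{proof}
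Let $m=3$. The ends of every $3$-path of edges are linked, and the ends of a $2$-path are not. So the edges form no $C_4$ and no triangle with a pendant edge. They form no $P_5$, since its first and last edges would span two links. Hence every component containing a ring is a double star. If $a$ is the largest weight of a central edge of these double stars, then $Z\leq a(3-a)^2/4$. Both assertions follow.

Let $m\geq4$, and fix a ring $C=v_0\cdots v_m$. Let $U_i$ be the set of edges that form a ring with the edges of $C$ other than $e_i$. For a middle edge, $U_i=\{e_i\}$. An edge $v_0w$ with $w$ linked to $v_{m-1}$ would touch both ends of $e_m$. So $U_m$ consists of edges $v_{m-1}w$ with $w$ linked to $v_0$, and $U_1$ is described symmetrically.

For each $i$ and each $1\leq j\leq m-4$, take the set of edges that are apart from $e_{i-1},\dots,e_{i+j-1}$ but not from $e_{i+j}$. It contains $e_{i+j+1}$. These $m-4$ sets and $U_{i-2}$ are disjoint, and their members are apart from $e_i$. Let $M_i^+$ be their total weight, and define $M_i^-$ in the same way for the reverse cyclic order. Put $\Lambda_i=\Lambda_{e_i}(e_{i-1},e_{i+1})$.

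Start from an edge $e$, choose its two neighbors, and then complete the ring in either direction. Apply Lemma~\ref{lem:first} to the first step and Lemma~\ref{lem:seq} to the rest, using $1/s=\ee^{1-s}/f(s)\geq\ee^{1-s}$. Multiplying by $\mu(e)$ and summing over $e$ and both directions gives
\begin{equation}\label{eq:sum}
\sum_C\mu(C)\sum_{i=1}^m\sum_\pm\frac{\exp(m-1-\Lambda_i-M_i^\pm)}{f(\|U_{i\mp2}\|)}\leq2m.
\end{equation}

For a fixed ring, let $c_i(g)$ be the coefficient of $\mu(g)$ in $\Lambda_i+(M_i^++M_i^-)/2$. We claim that
\begin{equation}\label{eq:charge}
\sum_{i=1}^m c_i(g)\leq m-1\qquad\text{for every edge }g.
\end{equation}
We have $c_i(g)\leq1$, except that $c_1(g)\leq\lambda+\nu$ if $v_0\in g\neq e_1$, and $c_m(g)\leq\lambda+\nu$ if $v_m\in g\neq e_m$. Call $1-c_i(g)$ the \emph{saving} at $e_i$. If $g\in U_i$, then neither exception occurs and $c_i(g)=0$, so \eqref{eq:charge} holds. It also holds if $g$ is apart from every $e_i$.

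For any other $g$, a \emph{gap} is a maximal cyclic interval $e_a,\dots,e_b$ of edges apart from $g$. Neither $M_a^+$ nor $M_b^-$ counts $g$, so each gap saves at least $1$. If there is no gap, then $g$ touches every second vertex of $v_0\cdots v_m$, and $c_i(g)\leq\kappa$ at each middle edge. Since $(m-2)(1-\kappa)\geq1$, this proves \eqref{eq:charge} unless $g$ contains $v_0$ or $v_m$.

By symmetry, assume that $v_0\in g$. Then $g$ touches $v_m$ without containing it, and it touches neither $v_1$ nor $v_{m-1}$. For $m=4$, the vector $(c_1,\dots,c_4)$ is $(1,\frac12,\frac12,1)$ if $g$ touches $v_2$, and $(2,0,0,1)$ otherwise. For $m\geq5$, we need a total saving of $3/2$ at the middle edges. Two gaps suffice, which leaves three cases.
\begin{itemize}
\item There is no gap. Then $m$ is even, and the saving is at least $3(m-2)/8\geq3/2$.
\item There is one gap, and $g$ touches $v_2$ or $v_{m-2}$. If $v_2\in g$, then $e_2$ saves a further $1/2$, because $g$ is not apart from $e_1$. If $g$ touches $v_2$ without containing it, then $e_2$ and $e_3$ save $3/8$ each. The same argument applies to $v_{m-2}$.
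\item There is one gap, and $g$ touches neither $v_2$ nor $v_{m-2}$. Then the gap is $e_2,\dots,e_{m-1}$. So $M_3^+$ does not count $g$, which saves a further $1/2$.
\end{itemize}
This proves \eqref{eq:charge}.

By \eqref{eq:charge}, the $2m$ exponents belonging to a ring in \eqref{eq:sum} have nonnegative average. The arithmetic--geometric mean inequality now gives
\[\sum_C\mu(C)\prod_{i=1}^m f(\|U_i\|)^{-1/m}\leq1.\]
Since $f\leq1$ and $\|U_2\|=\mu(e_2)$, both assertions follow.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:weighted}}]
Assume that $Z>0$. Call two edges \emph{compatible} if they lie in a common ring of positive weight under the original $\mu$. Repeat the following step until every remaining edge is marked. Choose an unmarked edge $e$ for which $\partial Z/\partial\mu(e)$ is largest, transfer to $e$ the weight of all other edges incompatible with it, and mark $e$.

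The edges removed in a step are unmarked, and $\partial Z/\partial\mu(e)$ does not depend on their weights. The loss is at most $\sum_g\mu(g)\,\partial Z/\partial\mu(g)$, summed over the removed edges, and so it is at most the gain. Hence $Z$ never decreases. At the end all edges are pairwise compatible, so the weighting is tidy and Lemma~\ref{lem:tidy} applies.
\end{proof}

We also need two stability statements. Call an edge \emph{heavy} if its weight is at least $1-o(1)$.

\begin{lem}\label{lem:stable}
Suppose that the edges and links together form a planar graph and that $Z\geq1-o(1)$. Then there is a path of $m-1$ heavy edges such that the edges completing it to a ring have total weight $1-o(1)$.
\end{lem}

\begin{proof}
First assume that there is a heavy edge $e$. Let $Z_e$ be the weight of the rings containing $e$. Multiplying $\mu(e)$ by $1-\varepsilon$ and applying Theorem~\ref{thm:weighted} gives $Z-\varepsilon Z_e\leq(1-\varepsilon\mu(e)/m)^m$. Letting $\varepsilon\to0$ slowly, we obtain $Z_e\geq\mu(e)-o(1)$. Thus every heavy edge has weight $1+o(1)$ and lies in almost all rings, by weight.

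Fix a position in the cyclic order relative to $e$. Reveal a ring through $e$ by proceeding towards that position from one end of $e$, then from the other, and revealing the edge in that position last. At each step let $A_j$ be the set of edges that can occur, given the earlier choices. A vertex of a ring is touched by only two edges of the ring, so the edges of later steps do not touch the vertex from which we currently extend. Hence $A_1,\dots,A_{m-1}$ are disjoint, and $\sum\|A_j\|\leq m-1+o(1)$. Lemma~\ref{lem:seq} shows that $\prod\|A_j\|=1+o(1)$ for almost all rings, which forces $\|A_{m-1}\|=1+o(1)$. If the last edge revealed is a middle edge, it is the only member of $A_{m-1}$. Applying this to every position, we find a ring whose middle path $M=v_1\cdots v_{m-1}$ is heavy.

Almost all rings contain $M$. Such a ring has two further edges, $g$ touching $v_1$ and $g'$ touching $v_{m-1}$. The sets $U,U'$ of possible edges $g,g'$ are disjoint and have total weight at most $2+o(1)$. So each has weight $1+o(1)$, and almost every pair in $U\times U'$ completes $M$ to a ring.

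If $v_1\notin g$, then $g$ has only one partner $g'$, and this partner contains $v_{m-1}$. The symmetric statement holds for $g'$. So a heavy edge in $U\cup U'$ gives the conclusion. Otherwise, all weights in $U\cup U'$ are bounded away from $1$. Then almost all edges of $U$ contain $v_1$, and almost all edges of $U'$ contain $v_{m-1}$. Choosing two edges at random from each set, we find distinct edges $v_1a_1,v_1a_2,v_{m-1}b_1,v_{m-1}b_2$ such that every $a_ib_j$ is a link. Together with $M$ they give a subdivision of $K_{3,3}$, a contradiction.

It remains to find a heavy edge. Run the procedure in the proof of Theorem~\ref{thm:weighted}. Every intermediate weighting satisfies our hypotheses, and the weight of a surviving edge changes only when it is marked. By Lemma~\ref{lem:tidy}, the final weighting has a heavy edge $g_1$. By what we have just proved, there is a second heavy edge $g_2$ immediately after $g_1$ is marked. If $g_2$ is then unmarked, it was heavy from the start. Otherwise, repeat the argument at the earlier time when $g_2$ was marked. The marked edges found in this way are distinct and are heavy in the final weighting, so there are at most $m$ of them. Hence we reach an edge that was heavy from the start.
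\end{proof}

The second statement is a stable form of the weighted cycle inequality in \cite{Lv}.

\begin{lem}\label{lem:even}
If a family of $m$-cycles has total product weight at least $1-o(1)$, then one of its cycles has only heavy edges.
\end{lem}

\begin{proof}
Start from a directed edge and reveal an $m$-cycle in that direction. For each of the next $m-2$ edges, let $A_j$ consist of the edges at the current end that avoid all earlier vertices. Let $A_{m-1}$ consist of the closing edge. These sets are disjoint. They contain neither the starting edge nor any edge outside the cycle at its tail. So, for an oriented cycle, each edge is counted for at most $m-1$ of the $m$ starts. Averaging as in Lemma~\ref{lem:tidy} gives $\sum_C\mu(C)\prod_{e\in C}f(\mu(e))^{-1/m}\leq1$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ be an $n$-vertex plane graph with $\IP(n,C_k)$ induced $k$-cycles, where $n\to\infty$, and put $t=n/m$. By the constructions in Section~1, $\mathbf I(G,C_k)$ is at least the value in Theorem~\ref{thm:main}. In particular, it is at least $(1-o(1))t^m$. All cycles that we count in this section are induced $k$-cycles.

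\begin{lem}\label{lem:skeleton}
The graph $G$ has a skeleton that covers $n-o(n)$ vertices and whose bundles each consist of $(1+o(1))t$ paths.
\end{lem}

\begin{proof}
Rank the vertices by decreasing degree. Put $b_1=\lceil\log n\rceil$ and $b_{i+1}=b_i^{2k}$. The number of $i$ with $b_{i+1}\leq n$ tends to infinity. So for one of them, the vertices with ranks in $(b_i,b_{i+1}]$ have degree sum $o(n)$. Delete these vertices. Call the first $b:=b_i$ vertices \emph{big} and the remaining ones \emph{small}. Small vertices have degree at most $\Delta:=6n/b^{2k}$, and both $b^k$ and $b^k\Delta$ are $o(n)$.

Next take a maximal disjoint family of connected sets of at most three small vertices, each with at least three big neighbors. Since $G$ has no $K_{3,3}$ minor, the family has $O(b^3)$ members. Delete them too. By Lemma~\ref{lem:pieces}, we have lost $o(n^m)$ cycles.

There are $O(n\Delta)$ paths on three small vertices. The same holds for four small vertices, since one end of the middle edge is among the at most five later neighbors of the other. Splitting the remaining vertices of a cycle into pieces shows that $O(\Delta n^{m-1})$ cycles have no big vertex.

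Cut each other cycle at its big vertices. There are $O(n^{\lfloor\ell/2\rfloor})$ choices for a segment of length $\ell$ with given ends, and only $O(\Delta n^{\lfloor\ell/2\rfloor-1})$ if $\ell\geq4$. The big vertices can be chosen in $O(b^k)$ ways. So all but $o(n^m)$ cycles have exactly $m$ segments of length $2$ or $3$. For even $k$, these all have length $2$. For odd $k$, either one has length $3$, or there is one additional segment of length $1$.

For big vertices $x,y$, let $t\mu(xy)$ be the number of their small common neighbors. Let the links be the edges of $G$ between big vertices. If $x,y$ are the ends of $r>0$ different segments of length $3$ in the cycles just described, add an artificial vertex $z$, an edge $xz$ of weight $r/t$, and a link $zy$. By Lemma~\ref{lem:forest}, these segments have at least $r$ inner vertices, none adjacent to both $x$ and $y$. By our second deletion, different pairs $\{x,y\}$ use disjoint sets of small vertices. Thus the total weight is at most $m$. The edges and links form a minor of $G$, which is planar.

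For even $k$, apply Lemma~\ref{lem:even} to the $m$-cycles that span no link. For odd $k$, we have $\mathbf I(G,C_k)\leq Zt^m+o(n^m)$, so Lemma~\ref{lem:stable} gives a heavy path $x_1\cdots x_m$. If an end of this path is artificial, say $x_m$ with link $x_my$, then $x_1y$ is the only completing edge, and we use the path $yx_1\cdots x_{m-1}$ instead. Each completing edge of weight $s$ now represents $st$ paths in the last bundle of a skeleton with hubs $x_1,\dots,x_m$.

In both cases, every bundle has at least $(1-o(1))t$ paths. A bundle has at least as many non-hub vertices as paths, so the lemma follows.
\end{proof}

The next lemma removes exceptional vertices. We say that $G$ has \emph{full classes} if it has hubs $v_0,\dots,v_m$ with the following properties. If $k$ is even, then $v_0=v_m$ and the hubs span no edge. If $k$ is odd, then the hubs are distinct and span exactly the edge $v_0v_m$. In both cases, the class $S_i$ of vertices whose hub neighbors are exactly $v_{i-1},v_i$ has size $(1+o(1))t$ for $1\leq i\leq m$. We then call a cycle \emph{standard} if it traverses at least $m-1$ classes.

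\begin{lem}\label{lem:empty}
Suppose that $G$ has full classes. Let $R$ be a set of vertices outside the hubs and classes that meets no standard cycle and satisfies $\sigma(R)=O(|R|)$. Then $R=\varnothing$ for large $n$.
\end{lem}

\begin{proof}
Let $X$ consist of the vertices outside the classes, and the vertices of each $S_i$ within $k$ places of one that has a neighbor outside $S_i\cup\{v_{i-1},v_i\}$. By planarity, $|X|=o(n)$. A cycle with a vertex in $S_i\setminus X$ traverses $S_i$. So, by Lemma~\ref{lem:pieces}, deleting $R$ destroys $o(|R|n^{m-1})$ cycles.

Now take two consecutive vertices of $S_2\setminus X$, and delete the edge between them if there is one. This destroys no cycle. Insert $|R|$ new common neighbors of $v_1,v_2$ between them. This creates $\Omega(|R|n^{m-1})$ cycles, which contradicts extremality unless $R=\varnothing$.
\end{proof}

For even $k$, Lemma~\ref{lem:skeleton} already gives full classes. For odd $k$, many forests $T$ give the same leading term, and we must compare terms of order $n^{m-1}$.

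\begin{lem}\label{lem:full}
If $k=2m+1$, then $G$ has full classes.
\end{lem}

\begin{proof}
Take the skeleton of Lemma~\ref{lem:skeleton}, and write $u=x_1$ and $v=x_m$. Let $R$ be the set of vertices outside it, and put $r=|R|=o(n)$. For $z\in V(T)$, let $\ell(z)$ be the number of thin vertices with pole $z$. Then $\sum_z\ell(z)\leq(1+o(1))t$. Put $\theta=\max_z\ell(z)/t$. It suffices to prove that $\theta\to1$. Indeed, a maximizing vertex $z$ has at most two neighbors in each class, so it can then serve as the additional hub.

At most $|E(T)|\prod_{i<m}|S_i|\leq h_m(n-m-1-r)$ cycles traverse all $m-1$ classes. Call the other cycles \emph{exceptional}. By \eqref{eq:lower}, their number is at least
\begin{equation}\label{eq:need}
h_m^*(n-m+1)-h_m(n-m-1-r)=(1+o(1))(r+2)t^{m-1}.
\end{equation}
We first show that all but $o((r+1)n^{m-1})$ of them have one of the following forms, up to reversing the order of the hubs.
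\begin{itemize}
\item[(I)] The cycle avoids $u$ and traverses $S_2,\dots,S_{m-1}$. It continues along $vba$, where $b$ is thin with pole $a\in A$, and returns to $x_2$ along a $3$-path.
\item[(II)] We have $m=3$, and the cycle avoids $u$. It consists of $abvb'a'$, where $b,b'$ are thin with poles $a,a'\in A$, and a $3$-path from $a$ to $a'$.
\end{itemize}

Let $L$ be the graph of bounded degree in (S3). Let $R^+$ consist of $R$ and the first and last vertices of all classes, so that $\sigma(R^+)=O(r+1)$. By (S1), a cycle that avoids $R^+$ either traverses all classes or lies in $V(T)\cup\{u,v\}$. In the latter case it does not contain both $u$ and $v$, since its length is at least $7$. If it contains neither, it lies in $L$ by (S2), which allows $O(n)$ cycles. If it contains only $v$, it has the form $vba\cdots a'b'$ with $a\cdots a'$ inside $A$. There are $O(n^2)$ such cycles, and only $O(n)$ of them have $ba$ or $b'a'$ in $L$. The rest are negligible for $m\geq4$ and have form (II) for $m=3$.

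Now consider an exceptional cycle $C$ that meets $R^+$. Let $X_0$ consist of $R$ and all vertices on an outer face or on a face containing a vertex of $R$. If a thin vertex lies in $X_0$, so do its poles. Let $X$ consist of $X_0$ and all vertices within distance $k$ of $X_0$ in $L$. Then $|X|=O(r+1)$. By Lemma~\ref{lem:pieces}, we may assume that $C$ has at least $m-1$ vertices outside $X$.

Take such a vertex $s$, and follow $C$ from $s$ in both directions for as long as it stays in $L$. We do not reach $X_0$. By (S2), either $s$ is thin and lies between its poles on $C$, or in each direction we next reach a hub, possibly after one thin vertex. In the second case the two hubs are distinct, since $C$ meets $R^+$. The path between them is induced, so it is a path of a bundle. In particular, a class containing such a vertex $s$ is traversed. Since $C$ is exceptional, it has a vertex in $V(T)\setminus X$.

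Suppose that $C$ contains a path $uabv$ of the last bundle. Then it traverses at most $m-3$ classes, since otherwise its two remaining edges would traverse the missing class. Split $C-\{a,b,v\}$ into $m-1$ disjoint edges. At least two of them lie inside $X$, so there are $O((r+1)^2n^{m-2})$ such cycles.

Otherwise, by symmetry, $C$ contains $v$ but not $u$, and its vertices in $V(T)\setminus X$ are thin neighbors of $v$. If there is one such vertex, then $C$ has form (I). If there are two, then $C$ contains $abvb'a'$ and traverses $S_2,\dots,S_{m-2}$. For $m=3$, this is form (II). For $m\geq4$, the three remaining edges must join $\{a,a'\}$ to $\{x_2,x_{m-1}\}$ by two paths. This is impossible, since these sets are nonadjacent.

We now count the cycles of form (I). Their closing path $apqx_2$ has $p\in A\cup R$ and $q\in S_1\cup R$. It leaves the region occupied by the last bundle through an outer face $\Phi$. Let $R_\Phi$ be the set of vertices inside $\Phi$, and let $s$ be the vertex of $S_1$ on $\Phi$. List $A$ as $a_1,a_2,\dots$ and $B$ as $b_1,b_2,\dots$, starting from $\Phi$. Then $q\in R_\Phi\cup\{s\}$, and either
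\[a=a_1\text{ and }p\in R_\Phi,\qquad\text{or}\qquad a=a_2\text{ and }p=a_1.\]
For paths of the first kind, the edges $pq$ form a forest by Lemma~\ref{lem:forest}, and no vertex of this forest is adjacent to both $a_1$ and $x_2$. A path of the second kind is determined by $q$, which is adjacent to both. So there are at most $|R_\Phi|+1$ closing paths.

The same bound holds for the reversed form, with poles $b_1,b_2$. Only one of the two forms can occur at $\Phi$: if $a_i$ and $b_j$ with $i,j\leq2$ both had three neighbors in $T$, then two edges of $T$ would cross. Summing over both outer faces, we obtain at most $(r+2)(\theta+o(1))t^{m-1}$ cycles of form (I).

For form (II), fix $a$ and $a'$. A closing path $apqa'$ has $p,q\in R\cup A\cup S_1$. Take a cycle $uabvs_2x_2s_1$ of the skeleton with $s_1,s_2\notin X$. The path $pqa'$ avoids it, so $p$ lies on the same side of it as $a'$. On that side, $a$ has at most one neighbor in $A\cup S_1$. Thus there is at most one choice of $p$ outside $R$, and similarly for $q$. By Lemma~\ref{lem:forest}, there are at most $r+1$ closing paths. Hence the number of cycles of form (II), including the reversed ones, is at most
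\[(r+1)\sum_{\{z,z'\}\subseteq V(T)}\ell(z)\ell(z')\leq(r+1)\Bigl(\frac{1-\theta^2}2+o(1)\Bigr)t^2.\]

Comparison with \eqref{eq:need} gives $\theta+(1-\theta^2)/2\geq1-o(1)$ for every $m\geq3$. That is, $(1-\theta)^2=o(1)$.
\end{proof}

Let $k=2m+1$, and fix full classes $S_1,\dots,S_m$. From now on the hubs are $v_0,\dots,v_m$. The graph $G$ contains two skeletons. The first is built on $v_0,\dots,v_{m-1}$ and the classes $S_1,\dots,S_{m-1}$; its forest $T_1$ has parts $A_1\ni v_m$ and $B_1\supseteq S_m$. The second is built on $v_m,\dots,v_1$ and the classes $S_m,\dots,S_2$; its forest $T_2$ has parts $A_2\ni v_0$ and $B_2\supseteq S_1$. Every standard cycle lies in one of them. By (S1) and Lemma~\ref{lem:empty}, they cover $V(G)$. Consequently, if a vertex lies outside the hubs and classes, then its set of hub neighbors is one of
\begin{equation}\label{eq:types}
\{v_0\},\quad\{v_m\},\quad\{v_0,v_m\},\quad\{v_1\},\quad\{v_{m-1}\}.
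\end{equation}
Put
\[W=V(T_1)\cap V(T_2)=A_1\cap A_2,\qquad\rho_1=|E(T_1)|-|S_m|,\qquad\rho_2=|E(T_2)|-|S_1|,\]
and let $\rho=1+\rho_1+\rho_2$. Then $\rho=o(n)$, and $O(\rho)$ vertices lie outside the classes.

An \emph{extra path} of $T_1$ is a bundle path $v_0abv_{m-1}$ with $a\neq v_m$. An extra path of $T_2$ is a bundle path $v_mabv_1$ with $a\neq v_0$. No vertex of such a path $v_mabv_1$ lies inside an inner face of the first skeleton. If $a$ did, the face would belong to the last bundle, and $b$ could not be adjacent to $v_1$. If $b$ did, the face would belong to the bundle of $S_1$ or $S_2$, and $a\neq v_0$ could not be adjacent to $v_m$. By symmetry, no inner face of either skeleton contains a vertex. So a cycle that enters a thin vertex from one pole always continues to the other.

Fix a standard cycle $C_0$ through $v_0v_m$ and one thin vertex of each class. Each extra path lies on one side of $C_0$. An extra path of $T_1$ and an extra path of $T_2$ on the same side have interlacing ends, so they share a vertex, which lies in $W$. Each extra path has only one vertex in $W$. Therefore:
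\begin{itemize}
\item[$(*)$] If a side of $C_0$ contains extra paths of both forests, then all its extra paths pass through one vertex $w\in W$, and $w$ is the only pole on that side. In particular, each side contains at most one vertex of $W$.
\end{itemize}

\begin{lem}\label{lem:few}
For $0\leq q\leq m-2$, there are $O(n^q\rho^{m-1-q})$ cycles that traverse exactly $q$ classes.
\end{lem}

\begin{proof}
A \emph{spoke} is an edge from a thin vertex to a pole that is not a hub. Let $L$ be obtained from $G$ by deleting the hubs and the spokes. By (S1) and (S3), $L$ has bounded degree. A cycle without hubs lies in $L$ and contains one of the $O(\rho)$ vertices that are not thin vertices of a class. There are $O(\rho)$ such cycles.

Cut every other cycle at its hubs into \emph{arcs}. An arc of length $1$ is the edge $v_0v_m$. By \eqref{eq:types}, an arc of length $2$ traverses a class. In a longer arc, the vertices next to the ends are not thin vertices of a class, so each has $O(\rho)$ choices. The thin end of any spoke on the arc is one of these two vertices. Hence there are $O(\rho)$ longer arcs with at most one spoke, and $O(\rho^2)$ with two. Give these arcs \emph{rank} $1$ and $2$, respectively. Give arcs of length $1$ and $2$ rank $0$ and $1$. The cycles of total rank at most $m-1$ satisfy the required bound.

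Consider an arc of rank $2$ and length at most $5$. If both spokes belonged to $T_1$, its ends would be $v_0$ and $v_{m-1}$, and a pole would give a chord. The same holds for $T_2$. So the spokes belong to different forests. Their poles are equal or adjacent, and hence lie on one side of $C_0$. By $(*)$, the arc has the form $v_{m-1}bwb'v_1$ with $w\in W$.

The rank of an arc is at most half its length. So a cycle of total rank $m$ consists of arcs of length $2$, arcs $v_{m-1}bwb'v_1$, and exactly one arc of length $1$ or $3$. As $q\leq m-2$, it has an arc through some $w\in W$, and so it avoids $v_0$ and $v_m$. Its odd arc therefore has length $3$, and the middle edge of that arc joins two different sets among $B_2,S_2,\dots,S_{m-1},B_1$. Each end of such an edge lies on an outer face of one of the skeletons. Thus this arc has only $O(1)$ choices, which gives the bound in this case too.
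\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Adding edges inside the classes destroys none of the cycles counted in Section~1. So it suffices to show that $G$ has the stated form and no further cycles.

\medskip\noindent\emph{The even case.}
By Lemmas~\ref{lem:skeleton} and~\ref{lem:empty} and by (S1), every vertex is a hub or lies in a class. A standard cycle traverses all classes, so there are at most $\prod|S_i|\leq h_m(n-m)$ standard cycles.

Every cycle containing all hubs is standard. So a cycle traversing exactly $m-2$ classes would miss one hub and be completed by a $4$-path. The middle vertex of this path would be adjacent to a hub on the cycle, which is impossible. A vertex of a cycle in a class that it does not traverse lies within $k$ places of an end of that class. Hence there are $O(n^{m-3})$ nonstandard cycles.

An edge between two classes would be a chord of $\Omega(n^{m-2})$ of the cycles counted by $\prod|S_i|$, so there is no such edge. Then every cycle traverses each class that it meets, and so it is standard. This proves the even case.

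\medskip\noindent\emph{The odd case.}
Put $n_1=|E(T_2)|$, $n_m=|E(T_1)|$, and $n_i=|S_i|$ for $1<i<m$. Let $\Pi=n_2\cdots n_{m-1}$. The number of standard cycles is at most
\begin{equation}\label{eq:standard}
\bigl(|S_1||S_m|+\rho_1|S_1|+\rho_2|S_m|\bigr)\Pi=(n_1n_m-\rho_1\rho_2)\Pi.
\end{equation}
Since $T_1$ and $T_2$ are forests, $\sum n_i\leq n-m-1+|W|$, with equality only if both are trees. By Lemma~\ref{lem:few}, there are $o(n^{m-1})$ nonstandard cycles. On the other hand, $h_m^*(n-m+1)-h_m(n-m)=\Omega(n^{m-1})$. It follows that $\sum n_i=n-m+1$, that $|W|=2$, and that $T_1$ and $T_2$ are trees.

By $(*)$, the two vertices of $W$ lie on different sides of $C_0$, and
\[A_1=W\cup\{v_m\},\qquad A_2=W\cup\{v_0\}.\]
As $T_1$ and $T_2$ are trees, each $w\in W$ has exactly one neighbor in $S_m$ and exactly one in $S_1$, both on its own side. Put $Q_1=B_1\setminus S_m$, $Q_2=B_2\setminus S_1$, and $r=|Q_1|+|Q_2|$. Then $\rho_i=|Q_i|+2$.

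An extra path of $T_1$ through $w$ does not form an induced cycle with the neighbor of $w$ in $S_1$, and the symmetric statement holds for $T_2$. So we may subtract $(\rho_1+\rho_2)\Pi$ from \eqref{eq:standard}. Since $\rho_1\rho_2+\rho_1+\rho_2\geq8+3r$, the number of standard cycles is at most
\begin{equation}\label{eq:refined}
(n_1n_m-8-3r)\Pi\leq h_m^*(n-m+1)-(3+o(1))\,r\,t^{m-2}.
\end{equation}

Next let $C$ traverse exactly $m-2$ classes, omitting $S_i$ and $S_j$ with $i<j$. We use \eqref{eq:types} in each of four cases.
\begin{itemize}
\item Let $(i,j)=(1,m)$. The remaining path is $v_{m-1}abcdv_1$, where $b,c\in W\cup\{v_0,v_m\}$. The two vertices of $W$ are nonadjacent, so $b$ or $c$ is a hub. Then $C$ traverses $S_1$ or $S_m$, a contradiction.
\item Let $j>i+1$ and $(i,j)\neq(1,m)$. By symmetry, assume that $j<m$. Then $v_{j-1},v_j\in V(C)$, and all neighbors of $v_{j-1}$ lie in $S_{j-1}\cup S_j$. So $C$ traverses $S_j$, a contradiction.
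\item Let $j=i+1$ and $2\leq i\leq m-2$. The middle vertex of the remaining $4$-path is not $v_i$. So it is adjacent to a hub on $C$, a contradiction.
\item Let $(i,j)=(1,2)$; the case $(m-1,m)$ is symmetric. The remaining path is $v_mabcdv_2$. It avoids $v_1$, and it has $a\in A_2$, $b,c\in B_2$, and $d\in S_2\cup Q_1$. The edge $cd$ lies in an outer face of the second skeleton. So $c$ is first or last in $B_2$, and $b$ is the vertex next to it. In particular, $c$ is adjacent to the vertex of $W$ on its side. Since $ac$ is not an edge, $a=v_0$ and $c\in Q_2$. Now $c$ lies inside an outer face of the first skeleton, whose boundary has one vertex of $S_2$ and one of $B_1$. So there are at most two choices for $d$, and at most $2|Q_2|$ such paths.
\end{itemize}
Hence at most $(2+o(1))rt^{m-2}$ cycles traverse exactly $m-2$ classes. Together with \eqref{eq:refined} and Lemma~\ref{lem:few}, this gives
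\[\mathbf I(G,C_k)\leq h_m^*(n-m+1)-(1-o(1))\,r\,t^{m-2}+O\bigl((r+1)^2n^{m-3}\bigr).\]
Since $r=o(n)$, we conclude that $r=0$, and that there are $O(n^{m-3})$ nonstandard cycles.

Thus $G$ contains $O(n_1-2,n_2,\dots,n_{m-1},n_m-2)$ as a spanning subgraph. Any further edge that is not inside a class joins two classes, or joins $W$ to one of $S_2,\dots,S_{m-1}$. It would be a chord of $\Omega(n^{m-2})$ of the cycles counted in \eqref{eq:lower}, so there is no such edge.

Finally, we check that every cycle $C$ is standard. A path inside a class between the neighbors of the two vertices of $W$ runs through the whole class, so it is too long to lie on $C$. Hence each class vertex of $C$ lies between two hubs, or between a vertex of $W$ and one of $v_1,v_{m-1}$. Since $k$ is odd, $C$ has an odd number of edges inside $W\cup\{v_0,v_m\}$. This set induces $K_4$ minus an edge, so $C$ contains exactly two of its vertices, and they are adjacent. As $k>5$, the rest of $C$ must traverse at least $m-1$ classes. Therefore $\mathbf I(G,C_k)=(n_1n_m-8)\Pi$, and extremality forces $(n_1,\dots,n_m)$ to attain $h_m^*(n-m+1)$.
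\end{proof}

\end{document}
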